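\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\title{Recurrent dynamics of nonautonomous parabolic equations\\ on the whole line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a bounded interval, the zero number generates nested invariant cones, and these make the recurrent dynamics of a scalar parabolic equation low-dimensional. On the whole line the zero number is in general infinite. We show that the reduction survives, with no restriction on the behavior of solutions at spatial infinity. If $f$ is periodic in $t$ and even in $u_x$, then every bounded solution of $u_t=u_{xx}+f(t,u,u_x)$ on $\R$ approaches the set of periodic solutions, locally uniformly and outside a set of times of density zero. In particular, every $\omega$-limit set contains a periodic solution, and every minimal set is a periodic orbit. Such a theorem was known for autonomous equations, where it rests on an energy. For almost periodic forcing, under a condition on the unstable spatially constant solutions, every ergodic measure is a measurable $1$-cover of the base flow. The condition holds for the Chafee--Infante equation with almost periodic coefficients. For general $f(t,x,u,u_x)$, every measure invariant in space and time has a planar fibre realization. The main tool is a linear bound for the number of nodal domains of non-negligible amplitude in a space-time box.
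\end{abstract}

\tableofcontents

\section{Introduction}

How complicated can the recurrent motions of a scalar parabolic equation in one space variable be? On a bounded interval the answer comes from Sturm's principle: the number of zeros of a difference of two solutions is finite and does not increase \cite{Ma,An}. With separated boundary conditions and periodic forcing, every bounded solution converges to a periodic one \cite{CM,BPS}. With almost periodic forcing, Shen and Yi showed that minimal sets are almost $1$-covers of the base flow, and they described the ergodic measures \cite{SY1,SY2}.

The geometry behind these results is a family of nested invariant cones (NIC) of finite rank. Tere\v{s}\v{c}\'ak \cite{Te} developed this point of view for autonomous and periodic systems. Zhou \cite{Zh} extended it to almost periodic skew-product semiflows and their $C^1$ perturbations, and obtained finite-dimensional fibre realizations and the almost $1$-covering property. Cheng, Zhang and Zhou \cite{CZZ} recently used it to describe the supports of invariant measures of autonomous systems. These works need cones of finite rank and a compact evolution. Both are lost for the problem
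\begin{equation}\label{intro}
u_t=u_{xx}+f(t,u,u_x),\qquad x\in\R .
\end{equation}
Two bounded solutions may cross infinitely often. Zeros can also flow in from infinity, so that the zero number in a bounded region may drop again and again.

Most convergence theorems for \eqref{intro} avoid this difficulty by assuming that the initial datum is localized or front-like; see \cite{FP,DuM,DiM} and the survey \cite{Po}. For arbitrary bounded data convergence is false, even for the Allen--Cahn equation \cite{ER,Po}. The basic general result is due to Gallay and Slijep\v{c}evi\'c \cite{GS1,GS2}: a bounded solution of $u_t=u_{xx}+f(u)$ spends almost all of its time near equilibria. Their proof compares the flux and the dissipation of the energy, and there is no such energy when $f$ depends on $t$. For periodic coefficients, Slijep\v{c}evi\'c \cite{Sl} introduced a balance law for zeros. He used it to embed the supports of measures invariant in \emph{both} space and time into the plane, under a nondegeneracy assumption on the density of zeros. To our knowledge, the behavior of a general bounded solution of a forced equation \eqref{intro}, observed in a fixed bounded region, has remained open.

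\medskip
\textbf{We prove the following.}

First, we find a substitute for finiteness of the zero number. A bounded entire solution of a linear equation with bounded coefficients has only $O(L)$ nodal domains that reach the amplitude $e^{-L}$ in a space-time square of side $2L$ (Theorem~\ref{count}). As a consequence, every measure invariant in space and time has a planar fibre realization (Theorem~\ref{planar}). This holds for general $f(t,x,u,u_x)$ and needs no assumption on the density of zeros.

Second, we treat measures invariant in time only, which govern what is seen at a fixed place. Let $f$ be almost periodic in $t$ and even in $u_x$. Under a hypothesis {\bf(H3)} on the unstable spatially constant solutions, every ergodic measure is a measurable $1$-cover of the base flow. It consists of spatially constant solutions, standing waves, symmetric pulses or monotone fronts (Theorem~\ref{main}).

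Third, {\bf(H3)} holds for \emph{every} periodic forcing. This gives our main conclusion (Theorem~\ref{periodic}):
\begin{quote}
\emph{If $f$ is $1$-periodic in $t$ and even in $u_x$, then every solution of \eqref{intro} with $u$ and $u_x$ bounded approaches the set of $1$-periodic solutions, locally uniformly in $x$ and outside a set of times of density zero.}
\end{quote}
It includes all periodic nonlinearities $f(t,u)$, and it requires no nondegeneracy. Hypothesis {\bf(H3)} also holds for $f=a(t)u-b(t)u^3$ with almost periodic coefficients (Theorem~\ref{CI}). We do not know whether it can be dropped for general almost periodic forcing.

\medskip
Some of the ideas have clear ancestors. The comparison of a solution with its reflections is due to Chen and Matano \cite{CM}. A bulk term is played against a boundary term in \cite{GS1,Sl} and in the Burton--Keane argument \cite{BK}. That solutions are small in thin domains is the content of Landis's growth lemma \cite{La}, and nodal domains above an amplitude threshold are counted for eigenfunctions in \cite{Bu}. The new step here is to follow each nodal domain backward in time and to charge it both for moving and for sharing space with other domains. This bounds the number of domains, and it also stops the inflow of zeros from infinity.

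Section~2 contains the setting and the general theorems. They are proved in Section~3 and applied in Section~4. Section~5 discusses their scope. The proof of Proposition~\ref{key}, which controls the inflow from infinity, occupies Section~6.

\section{Preliminaries and Main Results}

Let $\Theta$ be a compact metric space with a continuous action $\theta\mapsto\theta\cdot(t,x)$ of $\R^2$. We consider the equations
\begin{equation}\label{eq}
u_t=u_{xx}+f(\theta\cdot(t,x),u,u_x),\qquad x\in\R,\quad\theta\in\Theta .
\end{equation}
Typically $\Theta$ is the hull of a given nonlinearity.

\subsection{Basic definitions}

Let $\E_M$ be the set of all $(\theta,u)$ such that $u$ solves \eqref{eq} on $\R^2$ and $|u|,|u_x|\le M$. Let $\E_M^2$ be the set of triples $(\theta,u,v)$ with $(\theta,u),(\theta,v)\in\E_M$; we call them \emph{pairs}. We use the topology of locally uniform convergence of solutions and their $x$-derivatives. Under {\bf(H1)} below, parabolic estimates make both spaces compact and metrizable, and $\R^2$ acts on them by translation. We write
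\[
S_hu(t,x)=u(t,x+h),\qquad u^\lambda(t,x)=u(t,2\lambda-x).
\]

A \emph{law} is a Borel probability measure on $\E_M$ or $\E_M^2$, for some $M$. It is \emph{stationary} if it is invariant under time translations, and \emph{homogeneous} if it is invariant under all translations. Ergodicity always refers to time. The conditional measures of $\mu$ over $\Theta$ are denoted by $\mu_\theta$. For laws on $\E_M$ with the same marginal on $\Theta$, the law $\mu\otimes\mu'$ on $\E_M^2$ has the conditional measures $\mu_\theta\times\mu'_\theta$. A stationary law is a \emph{measurable $1$-cover} if $\mu_\theta$ is a point mass $\delta_{u_\theta}$ for almost every $\theta$.

A \emph{far field} of a stationary law $\nu$ is a weak limit of
\[
\frac1{2r_k}\int_{-r_k}^{r_k}\nu\cdot(0,x)\,dx,\qquad r_k\to\infty ,
\]
where $\nu\cdot(0,x)$ is the translate of $\nu$. Far fields exist by compactness, and they are homogeneous.

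For a pair in $\E_M^2$, the function $w=(u-v)/(2M)$ satisfies $|w|\le1$ and
\begin{equation}\label{lin}
w_t=w_{xx}+b(t,x)w_x+c(t,x)w,\qquad |b|,|c|\le\Lambda .
\end{equation}
Here $b$ and $c$ are the averages of $f_p$ and $f_u$ along the segment joining $(u,u_x)$ and $(v,v_x)$. They are H\"older continuous, and $\Lambda$ depends only on $M$. A \emph{nodal domain} is a connected component of $\{w\ne0\}\subset\R^2$. A \emph{multiple zero} is a point where $w=w_x=0$. The pair is \emph{transverse} if $w\equiv0$ or $w$ has no multiple zero.

A rectangle $Q=[t_1,t_2]\times[x_1,x_2]$ is a \emph{drop rectangle} for $w$ if $w\neq0$ on its lateral sides, $w(t_1,\cdot)$ and $w(t_2,\cdot)$ have only simple zeros in $[x_1,x_2]$, and the second function has fewer zeros there than the first. We use the Sturm theorem of Angenent \cite{An} and Chen \cite{Ch} in the following form.

\begin{lemma}\label{sturm}
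Every multiple zero of a bounded solution $w\not\equiv0$ of \eqref{lin} on $\R^2$ lies in a drop rectangle.
\end{lemma}

Conversely, a drop rectangle contains a multiple zero, by the implicit function theorem. It remains a drop rectangle under small changes of $w$ and $w_x$. Hence \emph{the transverse pairs form a closed subset of $\E_M^2$}; compare \cite{DuM}.

\subsection{Assumptions}

\begin{itemize}
\item[\bf(H1)] (Regularity) The function $f(\theta,u,p)$ and its derivatives in $(u,p)$ up to order two are continuous. The functions $f,f_u,f_p$, evaluated at $\theta\cdot(t,x)$, are Lipschitz in $(t,x)$, uniformly in $\theta$ and in bounded $(u,p)$.
\item[\bf(H2)] (Symmetry) The action on $\Theta$ does not depend on $x$, the resulting flow $\theta\cdot t$ is minimal and almost periodic, and $f(\theta,u,-p)=f(\theta,u,p)$.
\end{itemize}
Under {\bf(H2)}, $S_hu$ and $u^\lambda$ solve the same equation as $u$. Every stationary law then projects to the Haar measure $m$ of $\Theta$.

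Let $\mathcal S_M$ be the set of $(\theta,u)\in\E_M$ with the property
\begin{equation}\label{sym}
u_x(t_0,\lambda)=0\ \text{ for some }t_0\quad\Longrightarrow\quad u\equiv u^\lambda .
\end{equation}
The set of such $\lambda$ is closed and is symmetric about each of its points. It is therefore $\R$, a lattice, a single point, or empty. Accordingly we call $u$
\begin{itemize}
\item \emph{flat}: $u$ does not depend on $x$;
\item a \emph{standing wave}: $u$ is periodic in $x$, even about equally spaced fixed points, and strictly monotone between them;
\item a \emph{pulse}: $u$ is even about one fixed point and strictly monotone on each side of it;
\item a \emph{front}: $u_x$ never vanishes.
\end{itemize}
The exponent of a flat solution $q$ is
\[
\chi=\lim_{\tau\to\infty}\frac1\tau\int_{-\tau}^0f_u(\theta\cdot t,q(t),0)\,dt .
\]
It exists almost surely for every stationary law. We call $q$ \emph{unstable} if $\chi>0$.

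\begin{itemize}
\item[\bf(H3)] (Small waves) For every measurable $1$-cover $(q_\theta)$ by unstable flat solutions, there are measurable $1$-covers $(v^n_\theta)$, $n\ge1$, each with a fixed period in $x$, such that
\[
\min_xv^n_\theta(0,x)<q_\theta(0)<\max_xv^n_\theta(0,x)\qquad\text{for a.e. }\theta,
\]
and $\max_xv^n_\theta(0,x)-\min_xv^n_\theta(0,x)\to0$ in measure as $n\to\infty$.
\end{itemize}
For $u_t=u_{xx}+f(u)$, the $v^n$ are the small closed orbits of $v''+f(v)=0$ around a center.

\subsection{Main results}

\begin{theorem}[Counting nodal domains]\label{count}
Let $w$ solve \eqref{lin} on $\R^2$, with $|w|\le1$. For $L\ge1$, at most $C_0L$ nodal domains contain a point of $[-L,L]^2$ at which $|w|\ge e^{-L}$. The constant $C_0$ depends only on $\Lambda$.
\end{theorem}

The example $w=\sin x$, $c=1$, shows that the order $L$ is optimal.

\begin{theorem}[Planar realization]\label{planar}
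Assume {\bf(H1)}.
\begin{enumerate}
\item Every pair in the support of a homogeneous law on $\E_M^2$ is transverse.
\item For every homogeneous law on $\E_M$, the map
\[
(\theta,u)\longmapsto(u(0,0),u_x(0,0),\theta)\in\R^2\times\Theta
\]
is injective on a set of full measure. If $\Theta$ is a torus on which $\R^2$ acts transitively (periodic coefficients), this map embeds the closure of the union of the supports of all homogeneous laws on $\E_M$.
\item If {\bf(H2)} also holds, every homogeneous law on $\E_M$ is carried by flat solutions and standing waves.
\end{enumerate}
\end{theorem}

The next theorem assumes no invariance in space.

\begin{theorem}[$1$-covering property]\label{main}
Assume {\bf(H1)}--{\bf(H3)}. Every ergodic stationary law on $\E_M$ is a measurable $1$-cover of the base flow, and its support lies in $\mathcal S_M$.
\end{theorem}

\begin{corollary}\label{stat}
Assume {\bf(H1)}--{\bf(H3)}.
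\begin{enumerate}
\item Every minimal set of the time flow on $\E_M$ lies in $\mathcal S_M$, and this flow has zero topological entropy.
\item Given $M,r,\varepsilon>0$, there is $T_0$ with the following property. Let $u$ solve \eqref{eq} for $t\ge0$, with $|u|,|u_x|\le M$. In any time interval of length $T\ge T_0$, the times at which
\[
\|u(t,\cdot)-v(0,\cdot)\|_{C^1[-r,r]}\ge\varepsilon\qquad\text{for all }(\theta',v)\in\mathcal S_M
\]
form a set of measure at most $\varepsilon T$.
\end{enumerate}
\end{corollary}

\section{Proofs of the main results}

\subsection{Proof of Theorem~\ref{count}}

Let $\Gamma\geq0$ be the fundamental solution of \eqref{lin}. For a nodal domain $D$, the function $W_D=|w|\mathbf 1_D$ is continuous. The maximum principle for bounded functions, applied in $D\cap\{t>s\}$, gives
\begin{equation}\label{sub}
W_D(t,x)\le\int_\R\Gamma(t,x;s,y)\,W_D(s,y)\,dy,\qquad s<t .
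\end{equation}
Aronson's Gaussian upper bound \cite{Ar} gives $C_1=C_1(\Lambda)\ge1$ such that
\[
\Gamma(t,x;s,y)\le C_1e^{-2|x-y|}\qquad\text{for }1\le t-s\le2 .
\]
Put $C_2=2eC_1$. A \emph{cell} is a set $z=\{n\}\times[j,j+1)$ with $n,j\in\Z$. The \emph{share} of $D$ in this cell is
\[
\delta_D(z)=eC_1\int_\R e^{-|y-j|}\,\mathbf 1_D(n-1,y)\,dy .
\]
Since the nodal domains are disjoint,
\begin{equation}\label{share}
\sum_D\delta_D(z)\le C_2 .
\end{equation}
In \eqref{sub}, use one factor $e^{-|x-y|}$ to form the share and keep the other with $W_D$. We find that for each $(n,x)\in z$ there is $y$ with
\begin{equation}\label{step}
W_D(n,x)\le\delta_D(z)\,e^{-|x-y|}\,W_D(n-1,y).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{count}]
We may assume that $L$ is an integer. Suppose that $W_D(t,x)\ge e^{-L}$ at some $(t,x)\in[-L,L]^2$. Choose an integer $n$ with $1\le t-n\le2$. By \eqref{sub} there is $x_0$ with $W_D(t,x)\le C_2e^{-|x-x_0|}W_D(n,x_0)$. Now apply \eqref{step} $L$ times. This gives points $(n-k,x_k)$, lying in cells $z_k$, such that
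\[
e^{-L}\le C_2\,e^{-|x-x_0|}\prod_{k=0}^{L-1}\delta_D(z_k)\,e^{-|x_{k+1}-x_k|}.
\]
We draw two conclusions. Since $\delta_D\le C_2$, the total displacement is at most $L+(L+1)\log C_2$. So the distinct cells $z_0,\dots,z_{L-1}$ belong to a family of at most $C_3L^2$ cells, which does not depend on $D$. Also $\prod_k\delta_D(z_k)\ge e^{-L}/C_2$, so the inequality of the arithmetic and geometric means gives
\[
\sum_k\delta_D(z_k)\ge\frac{L}{eC_2}.
\]
If there are $K$ such domains, summation and \eqref{share} yield $KL/(eC_2)\le C_2C_3L^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{planar}}

Each drop of the zero number terminates a nodal domain.

\begin{lemma}\label{cap}
Let $Q=[t_1,t_2]\times[x_1,x_2]$ be a drop rectangle for a solution $w$ of \eqref{lin} on $\R^2$. There is a nodal domain $D(Q)$ that contains the interval between two consecutive zeros of $w$ on the bottom of $Q$ and satisfies $D(Q)\cap\{t\ge t_1\}\subset Q$. Disjoint drop rectangles give different domains.
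\end{lemma}

\begin{proof}
Let the bottom of $Q$ contain $n$ zeros. They divide it into $n+1$ intervals of alternating sign. Suppose that each interval is joined to the top by a path in $Q\cap\{w\ne0\}$. Paths of opposite sign are disjoint, so their endpoints occur in the same order on the top. The top then contains at least $n$ zeros, which is false. Hence some component $G$ of $Q\cap\{w\ne0\}$ meets the bottom but not the top. It does not meet the lateral sides, since these join it to the top. Say $w>0$ on $G$, and let $D(Q)$ be the nodal domain containing $G$.

A simple polygonal path in $D(Q)$ that starts in $G$ can leave $Q$ only through the bottom. Consider an excursion of the path below the line $t=t_1$. Together with a segment of this line it bounds a Jordan domain, whose parabolic boundary lies in the excursion. By the maximum principle, $w>0$ on the segment. Thus the excursion ends in $G$, and $D(Q)\cap\{t\ge t_1\}=G$.

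Finally, let $Q'$ be a drop rectangle disjoint from $Q$, whose bottom is not earlier than $t_1$. Then $D(Q')$ has a point in $\{t\ge t_1\}\setminus Q$, so $D(Q')\ne D(Q)$.
\end{proof}

Lemmas~\ref{sturm} and~\ref{cap} have the following consequence.
\begin{itemize}
\item[$(*)$] A pair that is not transverse has an open neighborhood $A\subset\E_M^2$ for which there are a rectangle $Q$ and $\epsilon>0$ as follows. For every pair in $A$, the rectangle $Q$ is a drop rectangle, and $D(Q)$ contains a point of the bottom of $Q$ at which $|w|\ge\epsilon$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{planar}]
(1) Suppose that a pair in the support of the homogeneous law $\nu$ is not transverse. Take $A,Q,\epsilon$ from $(*)$, so that $\nu(A)>0$. Choose a lattice in $\R^2$ for which the translates of $Q$ are disjoint. Let $K_L$ be the number of lattice vectors that translate $Q$ into $[-L,L]^2$ and translate the given pair into $A$. By invariance, the expectation of $K_L$ is at least a positive multiple of $L^2$ for large $L$. By Lemma~\ref{cap} and Theorem~\ref{count}, $K_L\le C_0L$ as soon as $e^{-L}\le\epsilon$. This is a contradiction.

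(2) Apply (1) to $\mu\otimes\mu$. Since transversality is a closed condition, for almost every $\theta$ all pairs in $\supp\mu_\theta\times\supp\mu_\theta$ are transverse. Thus $(u(0,0),u_x(0,0))$ determines $u\in\supp\mu_\theta$.

In the periodic case, the closure in question is the support of one homogeneous law $\mu$, namely a suitable countable convex combination. Its conditional measures may be chosen to be translates of one another. The preceding conclusion then holds for every $\theta$, and $\supp\mu_\theta$ is the fibre of $\supp\mu$ over $\theta$.

(3) Let $\mu^0$ be the image of $\mu$ under $u\mapsto u^0$, and apply (1) to $\mu\otimes\mu^0$. For almost every $\theta$, the measure $\mu_\theta$ is invariant under all $S_h$. Hence $(u,u^\lambda)$ is transverse for every $u\in\supp\mu_\theta$ and every $\lambda$. If $u_x(t_0,\lambda)=0$, then $(t_0,\lambda)$ is a multiple zero of $u-u^\lambda$, and so $u\equiv u^\lambda$. This is \eqref{sym}. Pulses and fronts are not recurrent under $S_h$, so they have measure zero by the Poincar\'e recurrence theorem.
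\end{proof}

\subsection{Proofs of Theorem~\ref{main} and Corollary~\ref{stat}}

In this subsection we assume {\bf(H1)} and {\bf(H2)}. Without invariance in space, Theorem~\ref{count} still allows a positive number of drops per unit time near the origin. The next proposition, proved in Section~6, rules this out.

\begin{proposition}\label{key}
Let $\nu$ be a stationary law on $\E_M^2$. Suppose that $\nu$ has a far field under which, almost surely, either $u\not\equiv v$, or $u\equiv v$ is flat with $\chi\le0$. Then every pair in $\supp\nu$ is transverse.
\end{proposition}

\begin{corollary}\label{shift}
Let $\nu$ be a stationary law on $\E_M^2$. Suppose that $\nu$ has a far field $\nu_\infty$ which gives no mass to the event that $u\equiv v$ is flat and unstable. Then $(u,S_hv)$ is transverse for every pair in $\supp\nu$ and every $h\in\R$.
\end{corollary}

\begin{proof}
The map $(u,v)\mapsto(u,S_hv)$ sends $\nu_\infty$ to a far field of the image of $\nu$. If $u$ is not flat, then $u\equiv S_hv$ for at most countably many $h$. By Fubini's theorem, for almost every $h$ the event that $u\equiv S_hv$ is not flat has $\nu_\infty$-measure zero. Proposition~\ref{key} applies to these $h$. The other values of $h$ follow because transversality is closed.
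\end{proof}

The following ordering argument is standard; compare \cite{SY2}.

\begin{lemma}\label{order}
Let $\mu$ be an ergodic stationary law on $\E_M$, and let $g$ be a real Borel function. Suppose that the sign of $g(\theta,u)-g(\theta,v)$ is invariant under time translations, $\mu\otimes\mu$-almost surely. Then $g$ is almost surely a function of $\theta$.
\end{lemma}

\begin{proof}
The function $(\theta,u)\mapsto\mu_\theta\{v:g(\theta,v)<g(\theta,u)\}$ is invariant, hence almost surely constant. This is possible only if the distribution of $g$ under $\mu_\theta$ is a point mass for almost every $\theta$.
\end{proof}

\begin{lemma}\label{flat}
An ergodic stationary law carried by flat solutions is a measurable $1$-cover. At most countably many of these laws have $\chi>0$.
\end{lemma}

\begin{proof}
Flat solutions solve a scalar ordinary differential equation, so Lemma~\ref{order} applies with $g=q(0)$. We regard the resulting covers as elements of $L^1(m)$. Let $q\ne q'$ be two of them. Then $\log|q'-q|$ is a finite stationary process, so its bounded time derivative has mean zero:
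\[
\int_\Theta\int_0^1f_u\bigl(\theta,q+s(q'-q),0\bigr)\,ds\,dm=0 .
\]
If $q'\to q$ in $L^1(m)$ with a uniform bound, the left-hand side tends to $\chi(q)$. Thus the covers with $\chi>0$ are isolated among the covers with a given bound. Since $L^1(m)$ is separable, they are countable.
\end{proof}

This is the only place where {\bf(H3)} enters.

\begin{lemma}\label{exclude}
Assume {\bf(H3)}, and let $\mu$ be an ergodic stationary law on $\E_M$ that is not carried by flat solutions. Then no far field of $\mu$ gives positive mass to the unstable flat solutions.
\end{lemma}

\begin{proof}
Suppose that a far field $\mu_\infty$ does. By the ergodic decomposition and Lemma~\ref{flat}, it gives mass $\rho>0$ to the graph of one unstable flat cover $(q_\theta)$. Let $(v^n_\theta)$ be given by {\bf(H3)}, and fix $n$.

The average of the law of $v^n$ over one spatial period is homogeneous. By Theorem~\ref{planar}(3), $v^n_\theta$ is a standing wave for almost every $\theta$. Its phase curve
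\[
\gamma_\theta(t)=\bigl\{(v^n_\theta,\partial_xv^n_\theta)(t,x):x\in\R\bigr\}
\]
is thus a Jordan curve, symmetric about the horizontal axis. The point $(q_\theta(0),0)$ lies inside $\gamma_\theta(0)$.

Let $\nu$ be the law of $(\theta,u,v^n_\theta)$, where $(\theta,u)$ has the law $\mu$. It is ergodic. In each of its far fields the second component is almost surely a translate of $v^n_\theta$, and so is not flat. By Corollary~\ref{shift}, almost surely either $u$ is a translate of $v^n_\theta$, or
\begin{equation}\label{avoid}
(u,u_x)(t,x)\notin\gamma_\theta(t)\qquad\text{for all }(t,x).
\end{equation}
The first event is invariant. It cannot have probability one, because $\rho>0$. So \eqref{avoid} holds almost surely. By continuity, $(u,u_x)(t,x)$ is then inside $\gamma_\theta(t)$ for all $(t,x)$, or for none. This too is an invariant alternative.

Let $U$ be the set of $(\theta,u)$ for which $(u,u_x)(0,0)$ is inside $\gamma_\theta(0)$. Then $\mu_\infty(U)\ge\rho$. By Lusin's theorem, $v^n$ is continuous on a compact set $\Theta'$ with $m(\Theta\setminus\Theta')<\rho$. The set $U\cup\{\theta\notin\Theta'\}$ is open, and all our laws project to $m$. The portmanteau theorem now shows that some spatial translate of $\mu$ gives positive mass to $U$. By ergodicity, the inside alternative holds almost surely. Therefore
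\[
\sup_x|u(0,x)-q_\theta(0)|\le\max_xv^n_\theta(0,x)-\min_xv^n_\theta(0,x)\qquad\mu\text{-a.s.}
\]
Letting $n\to\infty$, we find that $\mu$ is carried by flat solutions, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The flat solutions form a closed set, so Lemma~\ref{flat} settles the case where they carry $\mu$. In the remaining case, Lemma~\ref{exclude} shows that Corollary~\ref{shift} applies to every stationary law on $\E_M^2$ with first marginal $\mu$.

Apply it first to the law of $(\theta,u,u^0)$. Since $u^\lambda=S_{-2\lambda}u^0$, the pair $(u,u^\lambda)$ is transverse for all $(\theta,u)\in\supp\mu$ and all $\lambda$. As before, this implies \eqref{sym}. Hence $\supp\mu\subset\mathcal S_M$. The set of centers of symmetry of $u$ is invariant under time translations, so it is almost surely constant.

Next apply the corollary to $\mu\otimes\mu$. Almost surely, $(u,S_hv)$ is transverse for all $h$. There are two cases.

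\smallskip
\emph{Case 1: there is a center of symmetry $\lambda$.} Then $u_x(t,\lambda)=v_x(t,\lambda)=0$ for all $t$. So $u(t,\lambda)-v(t,\lambda)$ never vanishes unless $u\equiv v$. By Lemma~\ref{order}, $u(0,\lambda)=v(0,\lambda)$ almost surely. Hence $u\equiv v$ almost surely, which means that $\mu$ is a measurable $1$-cover.

\smallskip
\emph{Case 2: almost every $u$ is a front.} By ergodicity we may assume that the fronts are increasing. The limits $q_\pm(t)=u(t,\pm\infty)$ are flat solutions with ergodic laws. By Lemma~\ref{flat} they are functions of $\theta$, so they are the same for $u$ and $v$.

Let $\sigma_u(t)$ be the value of $u_x(t,\cdot)$ at the point where $u(t,\cdot)=(q_-(t)+q_+(t))/2$. It is continuous in $t$. If $\sigma_u(t)=\sigma_v(t)$ at some time, then some $u-S_hv$ has a multiple zero. In that case $u\equiv S_hv$ and $\sigma_u\equiv\sigma_v$. The sign of $\sigma_u-\sigma_v$ is therefore constant in time. By Lemma~\ref{order}, $\sigma_u(0)=\sigma_v(0)$ almost surely, and so $u\equiv S_hv$ for some $h$.

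The sign of $u(t,0)-v(t,0)$ is now the sign of $h$, for every $t$. A second application of Lemma~\ref{order} gives $h=0$ almost surely.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{stat}]
(1) A minimal set is the support of an ergodic law. Every ergodic law is isomorphic to the almost periodic base flow and so has zero entropy. The variational principle gives the second assertion.

(2) Otherwise there are solutions $u_k$ and time intervals $I_k$, with $|I_k|\to\infty$, that violate the conclusion. Extend each $u_k$ from $t\ge1$ to earlier times by its value at $t=1$. The time translates of these functions form a precompact set. Consider their empirical measures over $I_k$, together with the base point. A subsequence converges to a stationary law on $\E_M$. This law gives mass at least $\varepsilon$ to a closed set disjoint from $\mathcal S_M$. That contradicts Theorem~\ref{main} and the ergodic decomposition.
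\end{proof}

\section{Applications}

\subsection{Periodic forcing}

Let $f(t,u,p)$ be $1$-periodic in $t$, even in $p$, and as regular as in {\bf(H1)}. We take $\Theta=\R/\Z$. Let $\mathcal P_M$ be the set of initial values $v(0,\cdot)$ of those solutions $v$ of \eqref{intro} which are $1$-periodic in $t$ and satisfy $|v|,|v_x|\le M$.

\begin{theorem}\label{periodic}
Let $u$ be any solution of \eqref{intro} on $[0,\infty)\times\R$ with $|u|,|u_x|\le M$.
\begin{enumerate}
\item For all $r,\varepsilon>0$,
\[
\lim_{N\to\infty}\frac1N\,\#\Bigl\{n\in\Z:\ s\le n<s+N,\ \operatorname{dist}_{C^1[-r,r]}\bigl(u(n,\cdot),\mathcal P_M\bigr)\ge\varepsilon\Bigr\}=0,
\]
uniformly in $s\ge0$ and in $u$.
\item The $\omega$-limit set of the sequence $u(n,\cdot)$ in $C^1_{\rm loc}(\R)$ meets $\mathcal P_M$.
\item Every stationary law is carried by $1$-periodic solutions, and every minimal set in $\E_M$ is the orbit of one such solution. Each of them is flat, a standing wave, a pulse or a front.
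\end{enumerate}
\end{theorem}

\begin{proof}
A measurable $1$-cover of $\R/\Z$ is the orbit of a $1$-periodic solution, because translation by time $1$ fixes $\theta$ and preserves $\mu_\theta$.

We verify {\bf(H3)}. Let $q$ be a $1$-periodic flat solution with $\chi>0$. Put $\xi=\sigma x$, and let $P_\sigma$ be the time-one map of
\[
v_t=\sigma^2v_{\xi\xi}+f(t,v,\sigma v_\xi)
\]
on even $2\pi$-periodic $C^1$ functions near $q(0)$. It is of class $C^2$ in $(\sigma,v)$, and it fixes $q(0)$. Since $f_p(t,q,0)=0$, its derivative there is compact and has the eigenvalues $e^{\chi-\sigma^2k^2}$, with eigenfunctions $\cos k\xi$, $k\ge0$. At $\sigma=\sqrt\chi$ the eigenvalue $1$ is simple, and it crosses $1$ with nonzero speed as $\sigma$ varies. The Crandall--Rabinowitz theorem on bifurcation from a simple eigenvalue \cite{CR} gives a curve of fixed points. The corresponding $1$-periodic solutions have the form
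\[
v=q(t)+s\,\phi(t)\cos(\sigma(s)x)+o(s),\qquad s\to0,
\]
with $\phi>0$, uniformly in $(t,x)$. They satisfy {\bf(H3)}.

Assertion (3) now follows from Theorem~\ref{main}. If (1) failed, we could argue as in Corollary~\ref{stat}(2), with empirical measures over integer times. The limit would be invariant under translation by time $1$ and would not be carried by $1$-periodic solutions. Its average over one period would be a stationary law contradicting (3). Finally, (2) follows from (1) and the compactness of $\mathcal P_M$.
\end{proof}

In particular, bounded subharmonic solutions do not exist. For $f=f(t,u)$, the bound on $u_x$ for $t\ge1$ follows from the bound on $u$.

\subsection{The almost periodic Chafee--Infante equation}

\begin{theorem}\label{CI}
Let $a,b$ be Lipschitz almost periodic functions with $\inf b>0$. The conclusions of Theorem~\ref{main} and Corollary~\ref{stat} hold for
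\[
u_t=u_{xx}+a(t)u-b(t)u^3,\qquad x\in\R .
\]
\end{theorem}

\begin{proof}
Let $\Theta$ be the joint hull of $a$ and $b$, and let $\bar a$ be the mean value of $a$. For a nonzero flat cover $q$, the derivative $a-bq^2$ of $\log|q|$ has mean zero. Hence $\chi=-2\int bq^2\,dm<0$. So {\bf(H3)} concerns only $q=0$, and only when $\bar a>0$.

Let $L>\pi/\sqrt{\bar a}$, $\phi(x)=\sin(\pi x/L)$ and $B=\sup b$. For every element of the hull, the equation $\eta'=(a-\pi^2/L^2)\eta-B\eta^3$ has the bounded positive solution
\[
\eta(t)=\Bigl(2B\int_{-\infty}^t\exp\Bigl(-2\int_s^t(a-\pi^2/L^2)\Bigr)ds\Bigr)^{-1/2}.
\]
Then $\eta\phi$ is a subsolution of the Dirichlet problem on $(0,L)$. A large constant, independent of $L$, is a supersolution above it. Start the Dirichlet problem from this constant at time $-s$. As $s\to\infty$, the solutions decrease to an entire solution $v_\theta\ge\eta\phi$. Its odd $2L$-periodic extension defines a measurable $1$-cover, which takes both signs.

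The stationary process $\log\int_0^Lv\phi\,dx$ has the derivative
\[
a-\frac{\pi^2}{L^2}-b\,\frac{\int v^3\phi}{\int v\phi},
\]
and this derivative has mean zero. By Jensen's inequality,
\[
(\inf b)\int_\Theta\Bigl(\frac{\int v_\theta(0,\cdot)\phi}{\int\phi}\Bigr)^2dm\le\bar a-\frac{\pi^2}{L^2}.
\]
The right-hand side tends to zero as $L\downarrow\pi/\sqrt{\bar a}$. The functions $v_\theta(0,\cdot)$ are nonnegative on $(0,L)$ and uniformly Lipschitz. Hence $\max_x|v_\theta(0,x)|\to0$ in measure, and {\bf(H3)} follows.
\end{proof}

\section{Discussion and Further Remarks}

\noindent\textbf{(1) Relation to nested invariant cones.}
In \cite{Te,Zh}, a difference of solutions can pass to a lower cone only finitely often. It therefore eventually avoids a subspace of codimension $d$, and this gives the reduction to $\R^d$. Theorem~\ref{count} replaces ``finitely often'' by ``$O(L)$ times in a region of area $L^2$''. Theorem~\ref{planar} then corresponds to $d=2$, with the subspace $\{w(0)=w_x(0)=0\}$. Reflection symmetry lowers the dimension to one, which gives Theorem~\ref{main}.

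\medskip
\noindent\textbf{(2) Sharpness.}
The exceptional set of times in Theorem~\ref{periodic} cannot be removed. Already for the Allen--Cahn equation, pairs of kinks can collide near the origin at arbitrarily late times \cite{ER,Po}. Evenness in $u_x$ cannot be removed either. Let $\varphi$ be a nonconstant solution of $\varphi''+\varphi-\varphi^3=0$ with irrational period. Then $\varphi(x+t)$ solves $u_t=u_{xx}+u_x+u-u^3$, and its $\omega$-limit set contains no $1$-periodic solution.

\medskip
\noindent\textbf{(3) What remains open for almost periodic forcing.}
Without {\bf(H3)}, our proof still gives the conclusion of Theorem~\ref{main} for every ergodic law whose far fields give no mass to unstable flat solutions. We have not excluded the remaining possibility in general. The covering property in Theorem~\ref{main} is measure-theoretic. A minimal set that contains a flat solution or a standing wave is a minimal set of a Neumann problem on a bounded interval, so it is also an almost $1$-cover by \cite{SY1}. For pulses and fronts we do not prove this topological statement, except in the periodic case.

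\section{Proof of Proposition~\ref{key}}

Assume {\bf(H1)} and {\bf(H2)}, and let $\nu_\infty$ be the far field in the statement. The proof has two parts.
\begin{enumerate}
\item At most places in space-time, a nodal domain gains almost no amplitude over a long time step, and it loses amplitude if it moves.
\item Repeated drops near the origin would require many domains to arrive from far away. By \eqref{share}, the remaining places cannot pay for this.
\end{enumerate}

\subsection{Long steps in the far field}

Fix $0<\kappa<1$ and an integer $\tau\ge1$. Let $\G_{\kappa,\tau}$ be the \emph{interior} in $\E_M^2$ of the set of pairs for which
\begin{equation}\label{long}
W_D(0,x)\le e^{2\kappa^2\tau}\max_{y\in\R}\,e^{-\kappa|x-y|}\,W_D(-\tau,y)
\end{equation}
holds for all nodal domains $D$ and all $|x|\le1$.

\begin{lemma}\label{strips}
For $\nu_\infty$-almost every pair with $u\not\equiv v$, one of the following holds.
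\begin{itemize}
\item[\rm(a)] The function $w$ has no zeros.
\item[\rm(b)] All zeros of $w$ are simple, and they form graphs $x=\xi_k(t)$, $t\in\R$. Every nodal domain lies between two consecutive graphs, within a vertical strip of width $\ell$. Here $\ell$ is the largest minimal spatial period of a nonflat member of the pair.
\end{itemize}
\end{lemma}

\begin{proof}
By Theorem~\ref{planar}, $u$ and $v$ are almost surely flat or standing waves. Part (1) of that theorem also applies to the homogeneous law of $(u,S_hv)$. Using rational $h$ and closedness, we see that almost surely $(u,S_hv)$ is transverse for all $h$. In particular, all zeros of $w$ are simple.

Suppose that $v=S_hu$ for some $h$. Then $u$ is a standing wave, and $w$ vanishes on the line $x=\lambda-h/2$ for every center of symmetry $\lambda$ of $u$. These lines are $\ell/2$ apart, and (b) follows.

Otherwise, the phase curves of $u(t,\cdot)$ and $v(t,\cdot)$ are disjoint at every time. Hence the ranges of these two functions have no common endpoint. The ranges cannot partially overlap either. Indeed, the slopes of the increasing branches, as functions of the value, would then change order across the overlap, and the phase curves would meet. So the ranges are disjoint, or one lies in the interior of the other. By continuity, the configuration does not depend on $t$.

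Disjoint ranges give (a). If the range of $u$ is the larger one, then $w>0$ on the vertical lines where $u$ is maximal and $w<0$ on those where it is minimal. These lines alternate and are at most $\ell/2$ apart. The simple zeros of $w$ are confined between them, and (b) follows. The case where $v$ has the larger range is symmetric.
\end{proof}

\begin{lemma}\label{good}
For each $\kappa$, we have $\nu_\infty(\G_{\kappa,\tau})\to1$ as $\tau\to\infty$.
\end{lemma}

\begin{proof}
Consider first a pair for which $u\equiv v=q$ is flat with $\chi\le0$. In \eqref{lin} we then have $b=0$ and $c=f_u(\theta\cdot t,q(t),0)$. The explicit heat kernel gives, for all large $\tau$,
\[
\int_\R\Gamma(0,x;-\tau,y)\,e^{\kappa|x-y|}\,dy\le2\exp\Bigl(\kappa^2\tau+\int_{-\tau}^0c\,dt\Bigr)<e^{2\kappa^2\tau}.
\]
For fixed $\tau$, the integral on the left depends continuously on $x$ and on the pair. This is because the coefficients converge locally uniformly and the Gaussian bounds are uniform. So the integral is less than $e^{2\kappa^2\tau}$ for all nearby pairs and all $|x|\le1$. By \eqref{sub}, these pairs satisfy \eqref{long}. The given pair thus belongs to $\G_{\kappa,\tau}$ for all large $\tau$.

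Now consider the pairs in Lemma~\ref{strips}. In case (a), put $\ell=0$ and $\alpha(t)=|w(t,0)|$. In case (b), take the maximum of $|w(t,\cdot)|$ on each interval between consecutive zeros that meets $[-\ell-2,\ell+2]$, and let $\alpha(t)$ be the least of these maxima. In both cases $\alpha(t)>0$, and the distribution of $(\ell,\alpha(t))$ does not depend on $t$.

Every nodal domain that meets $\{0\}\times[-2,2]$ contains a point $(-\tau,y)$ with $|y|\le\ell+2$ and $|w|\ge\alpha(-\tau)$. On the compact rectangle $[-\tau,0]\times[-\ell-3,\ell+3]$, the simple zero curves move only slightly when the pair is perturbed, and no new ones appear. So, for all nearby pairs, every nodal domain meeting $\{0\}\times[-1,1]$ contains a point $(-\tau,y)$ with $|y|\le\ell+2$ and $|w|\ge\alpha(-\tau)/2$. Since $W_D\le1$, the given pair belongs to $\G_{\kappa,\tau}$ whenever
\[
\alpha(-\tau)\,e^{-\ell}\ge2e^{3-2\kappa^2\tau}.
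\]
By stationarity, the probability that this inequality fails tends to zero as $\tau\to\infty$.
\end{proof}

\subsection{Tracing the nodal domains backward}

\begin{proof}[Proof of Proposition~\ref{key}]
Suppose that some pair in $\supp\nu$ is not transverse, and take $A,Q,\epsilon$ from $(*)$. Then $\nu(A)>0$. After a time translation, the bottom of $Q$ lies on $t=0$, and $Q\subset[0,n_0)\times[-a,a]$ for some integer $n_0$ and some $a>0$.

Fix $\kappa$ and $\tau$, and write $\G=\G_{\kappa,\tau}$. Let $r_k$ be the sequence defining $\nu_\infty$, and put $R=r_k/(6\kappa)$ with $k$ large.

\medskip
\noindent\textbf{Step 1. The domains.}
For a given pair, let $K$ be the number of integers $1\le i\le R/n_0$ such that its translate by time $in_0$ lies in $A$. Denoting expectation under $\nu$ by $\mathbb E$, we have
\begin{equation}\label{EK}
\mathbb EK=\nu(A)\lfloor R/n_0\rfloor .
\end{equation}
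By Lemma~\ref{cap} there are $K$ distinct nodal domains $D$, each containing a starting point $(n,x)$ with
\[
n\in\Z\cap[1,R],\qquad |x|\le a,\qquad W_D(n,x)\ge\epsilon .
\]

\medskip
\noindent\textbf{Step 2. Good and bad cells.}
Call the cell $\{n\}\times[j,j+1)$ \emph{good} if the translate of the pair by some point of the cell lies in $\G$, and \emph{bad} otherwise. If $(n,x)$ lies in a good cell, then \eqref{long} gives $y$ with
\begin{equation}\label{goodstep}
W_D(n,x)\le e^{2\kappa^2\tau}\,e^{-\kappa|x-y|}\,W_D(n-\tau,y).
\end{equation}
If it lies in a bad cell $z$, then \eqref{step} and the inequality $\delta\le e^\delta$ give $y$ with
\begin{equation}\label{badstep}
W_D(n,x)\le e^{\delta_D(z)}\,e^{-\kappa|x-y|}\,W_D(n-1,y).
\end{equation}

Let $N_{\rm bad}$ be the number of bad cells that meet $[1,R]\times[-5\kappa R,5\kappa R]$. For large $k$ these cells lie in $|x|\le r_k$. By stationarity,
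\begin{equation}\label{Ebad}
\mathbb EN_{\rm bad}\le 2r_kR\,\beta_k=12\kappa R^2\beta_k,\qquad
\beta_k:=\frac1{2r_k}\int_{-r_k}^{r_k}\bigl(\nu\cdot(0,x)\bigr)(\E_M^2\setminus\G)\,dx .
\end{equation}
Since $\G$ is open, $\limsup_k\beta_k\le1-\nu_\infty(\G)$.

\medskip
\noindent\textbf{Step 3. The paths.}
In each of the $K$ domains, move backward from the starting point, using \eqref{goodstep} or \eqref{badstep} according to the current cell. Let $\Sigma$ be the running sum of $\delta_D(z)$ over the bad cells used. Stop as soon as $\Sigma>\kappa^2R$ or the time is at most $0$.

As long as $\Sigma\le\kappa^2R$, the current point $(n,y)$ satisfies
\[
\epsilon\le\exp\bigl(2\kappa^2(R+\tau)+\kappa^2R\bigr)\,e^{-\kappa d}\,W_D(n,y),
\]
where $d$ is the total displacement so far. Since $W_D\le1$, for large $R$ this implies
\begin{equation}\label{trap}
W_D(n,y)\ge e^{-4\kappa^2R},\qquad |y|\le a+4\kappa R\le5\kappa R .
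\end{equation}

Suppose that a path stops with $\Sigma\le\kappa^2R$. It then ends at a time in $[-\tau,0]$, at a point satisfying \eqref{trap}. By Theorem~\ref{count} with $L=5\kappa R$, this happens for at most $5C_0\kappa R$ domains.

Every other path collects a total share greater than $\kappa^2R$ from distinct bad cells. By \eqref{trap}, all these cells are counted in $N_{\rm bad}$. By \eqref{share}, there are at most $C_2N_{\rm bad}/(\kappa^2R)$ such paths. Therefore
\[
K\le5C_0\kappa R+\frac{C_2N_{\rm bad}}{\kappa^2R}.
\]

\medskip
\noindent\textbf{Step 4. Conclusion.}
Take expectations, use \eqref{EK} and \eqref{Ebad}, divide by $R$, and let $k\to\infty$. This gives
\[
\frac{\nu(A)}{n_0}\le5C_0\kappa+\frac{12C_2}{\kappa}\bigl(1-\nu_\infty(\G_{\kappa,\tau})\bigr).
\]
Now let $\tau\to\infty$, using Lemma~\ref{good}, and then let $\kappa\to0$. We obtain $\nu(A)=0$, a contradiction.
\end{proof}

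\end{document}
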